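\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cL{\mathcal L}

\title{The optimal integral inequality for the invariant measure of a stochastic reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be an invariant measure of a polynomial reaction--diffusion equation in a bounded domain of $\R^n$, with noise $(-A)^{-\gamma/2}dW$, $\gamma>\frac n2-1$. We prove the integral inequality of Da Prato and Debussche without loss of derivatives, and we find its exact range: it holds if and only if $n\le3$ and $\gamma$ is below an explicit threshold, which is at least $\frac72$. In this range $\nu$ is Fomin differentiable precisely along the Cameron--Martin space of the linear equation. For $n\le 3$ and larger $\gamma$ the inequality survives for compactly supported directions. For $n\ge4$ the measure is differentiable in no direction.
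\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification AMS}: 60H15, 60H07, 35K57, 28C20

\section{Introduction and preliminaries}

In \cite{DaDe17} Da Prato and Debussche established the inequality
\begin{equation}\label{old}
\left|\int_H\langle D\varphi,h\rangle\,d\nu\right|\le C\|\varphi\|_{L^q(H,\nu)}\,|h|_{1+\gamma+\delta},\qquad \delta>0,\ q>1,
\end{equation}
for $\varphi\in C^1_b(H)$, where $H=L^2(\cO)$ and $\nu$ is the invariant measure of
\begin{equation}\label{spde}
dX(t)=[AX(t)+p(X(t))]dt+(-A)^{-\gamma/2}dW(t).
\end{equation}
Here $A$ is the Dirichlet Laplacian in a bounded domain $\cO\subset\R^n$, $W$ is a cylindrical Wiener process and $|\cdot|_s$ is the norm of $H_s:=D((-A)^{s/2})$. They assume that $p$ is a decreasing polynomial and that $\frac n2-1<\gamma<1$. The case $\delta=1-\gamma$ is in \cite{DaDe15}.

One says that $\nu$ is (Fomin) {\em differentiable} along $h\in H$ if there is $v_h\in L^1(H,\nu)$ with
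\begin{equation}\label{fomin}
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,v_h\,d\nu,\qquad\forall\;\varphi\in C^1_b(H).
\end{equation}
By duality, \eqref{old} gives differentiability along $H_{1+\gamma+\delta}$. Formulae of this kind underlie the theory of surface measures in \cite{DaLuTu18}. When $p=0$ the measure is Gaussian, its Cameron--Martin space is $H_{1+\gamma}$, and \eqref{old} holds with $\delta=0$ for every $n$ and every $\gamma>\frac n2-1$. The same loss $\delta$ occurs for the Burgers equation in \cite{DaDe14}, where it is expected to be removable.\medskip

Our purpose is to decide exactly when the Gaussian inequality remains true for \eqref{spde}. Throughout, $\cO$ is bounded, connected and of class $C^\infty$, $n\ge1$ is arbitrary, and
\[
\kappa:=1+\gamma-\frac n2>0,\qquad p(r)=\sum_{i=0}^Nc_ir^i,\quad N\ge3\ \mbox{odd},\quad c_N<0.
\]
We do not require $p$ to be decreasing. Since $p'$ is bounded above, \eqref{spde} is globally well posed for bounded data, and the solution extends to data in $H$ by Lipschitz continuity. An invariant probability measure exists, and it is unique if $p$ is decreasing; see \cite{Ce01,Da04} for these standard arguments. We let $\nu$ be any invariant probability measure.

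Let $m$ be the least $i\ge2$ with $c_i\ne0$, and define $\ell$ as follows.
\begin{itemize}
\item If $n\ge2$ or $c_0\ne0$, $\ell$ is the least even integer $\ge m$.
\item If $n=1$ and $c_0=0$, $\ell$ is the least even $i\ge2$ with $c_i\neq0$, and $\ell=\infty$ if $p$ is odd.
\end{itemize}
Let $(e_k)$ be an orthonormal basis of $H$ with $Ae_k=-\alpha_ke_k$ and $e_1>0$. We compare $\nu$ with the Gaussian measure $\mu$ of mean $u$ and covariance $Q$, where
\[
u=c_0\sum_{k:\,\alpha_k\ne c_1}\frac{\langle1,e_k\rangle}{\alpha_k-c_1}\,e_k,\qquad Q=\frac12(-A)^{-1-\gamma}.
\]

\begin{Theorem}\label{t1}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $n\le3$ and $\gamma<\ell+\frac32$.
\item[(ii)] For every $q\in(1,\infty)$ there is $C_q>0$ such that
\begin{equation}\label{new}
\left|\int_H\langle D\varphi,h\rangle\,d\nu\right|\le C_q\|\varphi\|_{L^q(H,\nu)}\,|h|_{1+\gamma},\quad\forall\;\varphi\in C_b^1(H),\ h\in H_{1+\gamma}.
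\end{equation}
\item[(iii)] $\nu$ is differentiable along $e_1$.
\item[(iv)] $\nu$ is absolutely continuous with respect to $\mu$.
\end{itemize}
When they hold, $\nu$ is differentiable along $h\in H$ if and only if $h\in H_{1+\gamma}$, and $\|v_h\|_{L^q(H,\nu)}$ is equivalent to $|h|_{1+\gamma}$ for every $q\in[1,\infty)$. When they fail, $\nu$ and $\mu$ are mutually singular.
\end{Theorem}

So the norm in \eqref{new} cannot be weakened. Outside the range (i), no choice of $\delta$ or $q$ makes \eqref{old} true, because $e_1$ belongs to every $H_s$. The next result describes what happens there.

\begin{Theorem}\label{t2}
(a) Let $n\le3$ and let $\gamma>\frac n2-1$ be arbitrary. Then $\nu$ is differentiable along a compactly supported $h\in H$ if and only if $h\in H^{1+\gamma}(\cO)$. Inequality \eqref{new} holds for all such $h$ supported in a fixed compact subset of $\cO$.

(b) Let $n\ge4$. Then $\nu$ is not differentiable along any $h\in H\setminus\{0\}$.
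\end{Theorem}

\begin{Remark}\em
Since $\ell\ge2$, inequality \eqref{new} holds for every $p$ when $n\le3$ and $\frac n2-1<\gamma<\frac72$. The value $\frac72$ is the threshold when $p''(0)\ne0$. For $p(r)=-r^3$ or $r-r^3$ the threshold is $\frac{11}2$ if $n=2,3$, and there is none if $n=1$. We do not determine the best dependence of $C_q$ on $q$.
\end{Remark}

\begin{Remark}\em
For $n=1$, $\gamma=0$, the measure $\nu$ is an explicit Gibbs measure and \eqref{new} is classical. The method of \cite{BoRo95,BoDaRo96} gives (iv) and the case $q=2$ of (ii) for drifts which are square integrable in the norm of the noise, here $|\cdot|_\gamma$. This is not available for $n\ge2$, since solutions have fewer than $\kappa\le\gamma$ derivatives. Statements of type (iv) beyond that condition were obtained for other equations by the time-shifted Girsanov method \cite{MaSu05,MaRoSu22,CoHaTo25}.

We integrate by parts with an adapted variation of the noise, following Bismut \cite{Bi81} and Wang \cite{Wa14}. Our variation contains a feedback with gain $1/(1-t)$, a device familiar from couplings \cite{Wa11}. It lets the heat semigroup act on the nonlinear term before that term is compensated. This is the idea of the time-shifted method, which is applied to a linearized equation in \cite{CoHaTo25}.

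The negative results are in the spirit of Hairer's theorem that the $\Phi^4_3$ measure is singular with respect to its smooth translates \cite[Question 1]{Ab26}, and of \cite{HaKuNa24}. Those works concern distribution-valued solutions on a torus.
\end{Remark}

Section 2 contains estimates of the stationary solution and of a controlled linearized equation. In Section 3 we derive \eqref{new} and the other positive statements. Section 4 exhibits the two obstructions, one at the boundary and one in dimension $n\ge4$, and completes the proofs.\bigskip

We now fix notation and list the classical facts that we use. The norms of $H$ and $L^\infty(\cO)$ are $|\cdot|$ and $|\cdot|_\infty$. The letters $\chi,\chi_1$ denote functions in $C_c^\infty(\cO)$ with $\chi_1=1$ near the support of $\chi$, and $[\Delta,\chi]y=2\nabla\chi\cdot\nabla y+y\Delta\chi$. The distance to $\partial\cO$ is $d$, and $\partial_d$ is the inner normal derivative.

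By Seeley's theorem \cite{Se71,Se72}, for $1<r<\infty$, $s\ge0$ and $s-\frac1r\notin2\mathbb Z$, the domain of $(-A)^{s/2}$ in $L^r(\cO)$ is, with equivalent norms,
\begin{equation}\label{seeley}
H_{s,r}=\{x\in H^{s,r}(\cO):\ \Delta^jx=0\mbox{ on }\partial\cO\mbox{ whenever }2j+\tfrac1r<s\}.
\end{equation}
For $0\le\sigma<s$, functions in $C^s(\overline\cO)$ are multipliers of $H^\sigma(\cO)$. By interpolation, $H_\sigma\subset H^\sigma(\cO)$ and multiplication by $\chi$ maps $H^\sigma(\cO)$ into $H_\sigma$.

Set $E_0=L^\infty(\cO)$ and, for non-integer $s>0$,
\[
E_s=\{x\in C^s(\overline\cO):\ \Delta^jx=0\mbox{ on }\partial\cO\mbox{ whenever }2j<s\}.
\]
Positive indices of these spaces are always understood to be non-integers. By \eqref{seeley} and the Sobolev embedding, $E_s\subset H_{s',r}\subset E_{s''}$ if $s>s'>s''+\frac nr$. Analyticity of $e^{tA}$ in $L^r$ then gives
\begin{equation}\label{smooth}
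\|e^{tA}\|_{E_s\to E_{s+\rho}}\le Ct^{-\theta}e^{-ct},\qquad \theta>\rho/2\ge0.
\end{equation}
Finally, the kernel $k_t$ of $e^{tA}$ satisfies (see \cite[Chapter 6]{Ou05} and \cite{Ka66})
\begin{equation}\label{kernel}
|\partial_t^jk_t(\xi,\xi')|\le C_jt^{-j-n/2}e^{-ct-c|\xi-\xi'|^2/t},\qquad j\ge0,
\end{equation}
\begin{equation}\label{kac}
\lim_{t\to0}t^{n/2}k_t(\xi,\xi)=(4\pi)^{-n/2},\qquad\xi\in\cO.
\end{equation}
Integrating $t^{a-1}k_t(\xi,\xi)$ in $t$ we get
\begin{equation}\label{trace}
\sup_{\xi\in\cO}\sum_k\alpha_k^{-a}e_k(\xi)^2<\infty,\qquad a>n/2.
\end{equation}

\section{Estimates of $X(t)$ and of $\eta^h(t)$}

Let $(X(t))_{t\in\R}$ be a stationary solution of \eqref{spde} with law $\nu$, driven by a two-sided $W$. Set
\[
Z(t)=\int_{-\infty}^te^{(t-s)A}(-A)^{-\gamma/2}dW(s),\qquad (If)(t)=\int_0^\infty e^{\tau A}f(t-\tau)\,d\tau,
\]
and $\tilde p(r)=p(r)-c_0-c_1r$. The function $\psi:=Au+c_1u+c_0$ is a finite combination of eigenfunctions. Hence $u\in C^\infty(\overline\cO)$, with $u=0$ and $\Delta u=-c_0$ on $\partial\cO$. We decompose
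\begin{equation}\label{dec}
X=u+Z+Y,\qquad Y'=AY+F,\qquad F=\psi+c_1(X-u)+\tilde p(X).
\end{equation}
The first lemma explains the role of $\ell$.

\begin{Lemma}\label{l1}
Let $s>0$ and $x\in u+E_s$.
\begin{itemize}
\item[(i)] $\Delta^j\tilde p(x)=0$ on $\partial\cO$ whenever $2j<\min(s,\ell)$.
\item[(ii)] If $0\le\sigma<\min(s,\ell+\frac12)$, then $|p'(x)y|_\sigma\le C(1+|x|_{C^s})^N|y|_\sigma$ for $y\in H_\sigma$.
\item[(iii)] If $s>\ell$, then $\Delta^{\ell/2}\tilde p(x)=\sum_{i=2}^\ell\pi_i\,(\partial_dx)^i$ on $\partial\cO$. The functions $\pi_i\in C^\infty(\partial\cO)$ do not depend on $x$ and are not all identically zero.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $y$ be $x$ or a finite combination of eigenfunctions. Let $i\ge2$, $c_i\ne0$ and $2j<\min(s,\ell)$. We claim that $\Delta^j(x^{i-1}y)=0$ on $\partial\cO$.

If $i\ge\ell-1$, then $2j<i$. Each term of the Leibniz expansion contains an undifferentiated factor, which vanishes on $\partial\cO$. If $i<\ell-1$, then $n=1$, $c_0=0$, $u=0$ and $i$ is odd. Each term then contains a factor differentiated an even number of times, which again vanishes on $\partial\cO$.

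The claim gives (i). Together with \eqref{seeley} and the multiplier property it gives (ii) for $\sigma-\frac12\notin2\mathbb Z$. The remaining $\sigma$ follow by interpolation.

We turn to (iii). If $m$ is even, or if $n=1$ and $c_0=0$, the same argument shows that only $c_\ell x^\ell$ contributes, and we obtain $\ell!\,c_\ell(\partial_dx)^\ell$.

Otherwise $m\ge3$ is odd and $\ell=m+1$. In normal coordinates $\Delta$ is the sum of $\partial_d^2+(\Delta d)\partial_d$ and a tangential operator. Thus
\[
\Delta^{\ell/2}=\partial_d^{m+1}+\tfrac{m+1}2(\Delta d)\,\partial_d^m+\cdots,
\]
where the omitted terms contain at most $m-1$ normal derivatives and so annihilate $\tilde p(x)$ on $\partial\cO$. Write $x=ad+a'd^2+o(d^2)$, where $a=\partial_dx$. On $\partial\cO$ we have $2a'+a\Delta d=\Delta x=-c_0$, and therefore
\begin{align*}
\frac{\Delta^{\ell/2}\tilde p(x)}{(m+1)!}&=c_{m+1}a^{m+1}+mc_ma^{m-1}a'+\tfrac12c_m(\Delta d)a^m\\
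&=c_{m+1}a^{m+1}-\tfrac{m-1}2c_m(\Delta d)a^m-\tfrac m2c_mc_0a^{m-1},
\end{align*}
with the convention $c_{N+1}=0$. If $c_0\ne0$, the last coefficient is not zero. If $n\ge2$, then $\Delta d\neq0$ at a point of $\partial\cO$ farthest from the origin, where all principal curvatures are positive.
\end{proof}

Given a Banach space $E$, we write $f\in\cL(E)$ if $\sup_{t\in[0,1]}|f(t)|_E$ has finite moments of all orders. By \eqref{smooth}, its spectral analogue in $H_\sigma$, and Minkowski's inequality, we have for stationary processes
\begin{equation}\label{gain}
I:\cL(E_s)\to\cL(E_{s+\rho}),\qquad I:\cL(H_\sigma)\to\cL(H_{\sigma+\rho}),\qquad0\le\rho<2.
\end{equation}

\begin{Lemma}\label{l2}
\begin{itemize}
\item[(i)] $Z\in\cL(E_s)$ for $0\le s<\kappa$.
\item[(ii)] If $0\le s<\min(\kappa,\ell+2)$, then $X-u\in\cL(E_s)$, and for some $\epsilon>0$
\begin{equation}\label{time}
\big(\E|X(t)-X(0)|^q_{E_s}\big)^{1/q}\le C_q|t|^\epsilon,\qquad\forall\;t\in\R,\ q\ge1.
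\end{equation}
\item[(iii)] $Y\in\cL(H_{\sigma+2})$ for $0\le\sigma<\min(\kappa,\ell+\frac12)$.
\item[(iv)] $\chi Y\in\cL(E_{s+2})$ for $0<s<\kappa$ and every $\chi$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\it Step 1}. Proof of (i).

Choose $s'>s$ and $\epsilon\in(0,1)$ with $s'+\epsilon<\kappa$. By \eqref{trace} the variance of $(-A)^{s'/2}Z(t)(\xi)$ is bounded, and
\[
\E|(-A)^{s'/2}(Z(t)-Z(0))(\xi)|^2=\sum_k\alpha_k^{s'-1-\gamma}(1-e^{-\alpha_k|t|})e_k(\xi)^2\le C|t|^\epsilon.
\]
Equivalence of Gaussian moments and Kolmogorov's criterion in $H_{s',r}$, with $r$ large, give (i). They also give \eqref{time} for $Z$.\medskip

{\it Step 2}. We show that $X\in\cL(E_0)$.

The process $U=X-Z$ solves $U'=AU+p(U+Z)$. Let $M=1+\sup_{[-1,1]}|Z|_\infty$. For $r\ge CM$ and $|z|\le M$ we have $\pm p(\pm r+z)\le-cr^N$. So $CM+C'(t+1)^{-1/(N-1)}$ is a supersolution on $(-1,1]$ when $C'$ is large, and its opposite is a subsolution. The maximum principle yields
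\begin{equation}\label{sup}
\sup_{t\in[0,1]}|X(t)|_\infty\le C\Big(1+\sup_{t\in[-1,1]}|Z(t)|_\infty\Big).
\end{equation}
This bound does not depend on the datum at time $-1$, so it passes from bounded data to data in $H$.\medskip

{\it Step 3}. Conclusion.

By \eqref{dec} and stationarity, $Y=IF$. Suppose that $X-u\in\cL(E_s)$ with $0\le s<\min(\kappa,\ell)$. Then $F\in\cL(E_s)$ by Lemma \ref{l1}(i), so $Y\in\cL(E_{s+\rho})$ for $\rho<2$. Iterating from $s=0$ and using (i), we get $Y\in\cL(E_s)$ for all $s<\min(\kappa,\ell)+2$. This gives the first assertion of (ii). It also gives $Y'=\Delta Y+F\in\cL(E_0)$. Hence \eqref{time} holds for $s=0$, and then for the other $s$ by interpolation of H\"older norms.

For $\sigma$ as in (iii), we have $F\in\cL(H_\sigma)$ by (ii), Lemma \ref{l1}(i) and \eqref{seeley}. Since $\sigma$ can be slightly increased, (iii) follows from \eqref{gain}.

Finally, $\chi Y=I(\chi F-[\Delta,\chi]Y)$. If $0<s<\kappa$ and $\chi_1Y\in\cL(E_{s+1})$, then the argument of $I$, being compactly supported, belongs to $\cL(E_s)$. So $\chi Y\in\cL(E_{s+\rho})$ for $\rho<2$. Iterating from a small $s$ proves (iv).
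\end{proof}

We now steer the linearized equation from $0$ to $h\in H_{1+\gamma}$ in unit time. Let $V(t)=p'(X(t))$, so that $V\le\lambda:=\max(0,\sup p')$. Set $\eta_0(t)=te^{(1-t)A}h$. On $[0,1)$ define $w$ and $\eta^h$ by
\begin{equation}\label{w}
w'=Aw+Vw+\frac{V\eta_0}{1-t},\quad w(0)=0,\qquad\eta^h=\eta_0+(1-t)w.
\end{equation}
These processes are adapted and linear in $h$. Differentiating, we find
\begin{equation}\label{eta}
(\eta^h)'=A\eta^h+V\eta^h+g^h,\qquad\eta^h(0)=0,
\end{equation}
where
\begin{equation}\label{g}
g^h=-2Ae^{(1-t)A}h+g_1^h,\qquad g_1^h=(1+2(1-t)A)e^{(1-t)A}h-w.
\end{equation}
The control $g^h$ contains $w$ instead of the rough product $V\eta_0$. In $L^2$ of time this gains almost one derivative, as the next lemma shows. We denote by $\Theta$ random variables with finite moments of all orders which do not depend on $h$ or $t$.

\begin{Lemma}\label{l3}
Let $\rho\in(0,2)$ and $t\in[0,1)$. Then
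\begin{align}
|w(t)|_{\sigma+\rho}&\le\Theta(1-t)^{-\rho/2}|h|_\sigma,&&0\le\sigma<\min(\kappa,\ell+\tfrac12),\label{w1}\\
|\chi w(t)|_{\sigma+\rho}&\le\Theta(1-t)^{-\rho/2}|h|_{1+\gamma},&&0\le\sigma<\kappa.\label{w2}
\end{align}
In particular $\eta^h(t)\to h$ in $H$ as $t\to1$.
\end{Lemma}

\begin{proof}
If $y'=Ay+f/(1-t)$ and $y(0)=0$, then
\begin{equation}\label{duh}
|y(t)|_{s+\rho}\le C\sup|f|_s\int_0^\infty\frac{\tau^{-\rho/2}}{1-t+\tau}\,d\tau=C'(1-t)^{-\rho/2}\sup|f|_s.
\end{equation}
Set $\zeta=(1-t)w$. The energy estimate for \eqref{w} gives
\[
|\zeta(t)|\le e^\lambda\int_0^t\frac{1-t}{1-\tau}\,|V(\tau)\eta_0(\tau)|\,d\tau\le\Theta|h|.
\]
Thus $\sup|\eta^h|_s\le\Theta|h|_\sigma$ holds for $s=0$. Assume it for some $s\in[0,\sigma]$. Lemmas \ref{l1}(ii) and \ref{l2}(ii) give $\sup|V\eta^h|_s\le\Theta|h|_\sigma$. Since $w'=Aw+V\eta^h/(1-t)$, estimate \eqref{duh} yields
\[
|w(t)|_{s+\rho}\le\Theta(1-t)^{-\rho/2}|h|_\sigma.
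\]
Taking $\rho=1$ we recover the assumption with $\min(s+1,\sigma)$ in place of $s$. After finitely many steps $s=\sigma$, which proves \eqref{w1}.

Estimate \eqref{w2} holds for $\sigma=0$ by \eqref{w1}. Assume it for some $\sigma$ and all $\chi,\rho$. Let $\sigma\le\sigma'\le\sigma+\frac12$ with $\sigma'<\kappa$. Taking $\rho=\frac32$ we get $\sup|\chi_1\zeta|_{\sigma'+1}\le\Theta|h|_{1+\gamma}$. Now
\[
(\chi w)'=A(\chi w)+\frac{\chi V\eta^h-[\Delta,\chi]\zeta}{1-t}.
\]
By Lemma \ref{l2}(i) and (iv), $\chi V\in\cL(E_s)$ for some $s>\sigma'$. So the numerator is bounded in $H_{\sigma'}$ by $\Theta|h|_{1+\gamma}$, and \eqref{duh} gives \eqref{w2} for $\sigma'$.
\end{proof}

Observe that $\gamma-1<\kappa$ if and only if $n\le3$. Hence condition (i) of Theorem \ref{t1} says exactly that there is $\sigma$ with
\begin{equation}\label{sigma}
\sigma\ge0,\qquad\gamma-1<\sigma<\min(\kappa,\ell+\tfrac12).
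\end{equation}

\begin{Corollary}\label{c1}
If \eqref{sigma} holds, then
\begin{equation}\label{cost}
\int_0^1|g_1^h|_\gamma^2\,dt\le\Theta|h|_\sigma^2,\qquad\int_0^1|g^h|_\gamma^2\,dt\le\Theta|h|_{1+\gamma}^2.
\end{equation}
If $n\le3$ and $\gamma\ge0$, then for every $\chi$
\begin{equation}\label{costloc}
\int_0^1|\chi g^h-[\Delta,\chi]\eta^h|_\gamma^2\,dt\le\Theta|h|_{1+\gamma}^2.
\end{equation}
\end{Corollary}

\begin{proof}
Expanding in the basis $(e_k)$, we have
\begin{gather*}
\int_0^1|2Ae^{(1-t)A}h|^2_\gamma\,dt\le2|h|^2_{1+\gamma},\\
\int_0^1|(1+2(1-t)A)e^{(1-t)A}h|_\gamma^2\,dt\le C|h|^2_{\gamma-1}.
\end{gather*}
Choose $\rho\in(0,1)$ with $\sigma+\rho\ge\gamma$. Since $(1-t)^{-\rho}$ is integrable, \eqref{cost} follows from \eqref{w1}.

For \eqref{costloc}, choose $\sigma\ge0$ with $\gamma-1<\sigma<\kappa$, and $\rho$ as before. Estimate \eqref{w2} controls $\chi w$ in $L^2(0,1;H_\gamma)$. With $\rho+1$ in place of $\rho$ it gives
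\[
|[\Delta,\chi]\eta^h|_\gamma\le C|\chi_1\eta^h|_{1+\gamma}\le\Theta|h|_{1+\gamma}.\qedhere
\]
\end{proof}

\section{Integral estimates of $D\varphi$}

We need the following form of Bismut's integration by parts.

\begin{Lemma}\label{l4}
Let $g$ be progressively measurable with $\E\int_0^1|g|_\gamma^2dt<\infty$, and let $\eta'=A\eta+V\eta+g$, $\eta(0)=0$. Then for $\varphi\in C^1_b(H)$
\begin{equation}\label{ibp}
\E\langle D\varphi(X(1)),\eta(1)\rangle=\E[\varphi(X(1))J(g)],\qquad J(g):=\int_0^1\langle(-A)^{\gamma/2}g,dW\rangle.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\gamma>-1$ and $V\le\lambda$, the energy estimate shows that $\eta\in C([0,1];H)$ and $|\eta(1)|^2\le C\int_0^1|g|^2_\gamma dt$, with a deterministic $C$. Both sides of \eqref{ibp} are therefore continuous in $g$. So we may assume that $g$ is bounded and takes values in the span of finitely many $e_k$.

Let $X^\epsilon$ solve \eqref{spde} on $[0,1]$ with the additional drift $\epsilon g$ and $X^\epsilon(0)=X(0)$. By Girsanov's theorem and the invariance of $\nu$,
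\begin{equation}\label{girs}
\E\left[\varphi(X^\epsilon(1))\exp\Big(-\epsilon J(g)-\frac{\epsilon^2}2\int_0^1|g|_\gamma^2\,dt\Big)\right]=\int_H\varphi\,d\nu.
\end{equation}
The quotient $(X^\epsilon-X)/\epsilon$ solves the equation of $\eta$ with $V$ replaced by
\[
V_\epsilon=\int_0^1p'(X+r(X^\epsilon-X))\,dr\le\lambda.
\]
By the maximum principle this quotient is bounded in $L^\infty$ by a deterministic constant. Hence, almost surely, $V_\epsilon\to V$ uniformly and the quotient converges to $\eta$. By dominated convergence we can differentiate \eqref{girs} at $\epsilon=0$, which gives \eqref{ibp}.
\end{proof}

We can now prove the inequality together with its converse.

\begin{Theorem}\label{t3}
Let $n\le3$ and $\gamma<\ell+\frac32$. Then $\nu$ is differentiable along $h\in H$ if and only if $h\in H_{1+\gamma}$, and
\begin{equation}\label{two}
c|h|_{1+\gamma}\le\|v_h\|_{L^1(H,\nu)}\le\|v_h\|_{L^q(H,\nu)}\le C_q|h|_{1+\gamma},\qquad1\le q<\infty.
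\end{equation}
In particular \eqref{new} holds.
\end{Theorem}

\begin{proof}
{\it Step 1}. The upper bound.

Let $h\in H_{1+\gamma}$ and apply Lemma \ref{l4} to $g^h$. Since $\eta^h(1)=h$, we obtain \eqref{fomin} with
\begin{equation}\label{vh}
v_h(X(1))=\E[J(g^h)\,|\,X(1)].
\end{equation}
The inequalities of Jensen and Burkholder and \eqref{cost} give the upper bound in \eqref{two}. H\"older's inequality then gives \eqref{new}.\medskip

{\it Step 2}. The lower bound.

Let $\nu$ be differentiable along $h\in H$. Take a finite combination $z$ of eigenfunctions with $|z|_{-1-\gamma}=1$, and set $y(x)=\langle x-u,z\rangle$. Then
\[
\int_Hy^2\,d\nu\le2\E\langle Z(0),z\rangle^2+2\E|Y(0)|^2_{1+\gamma}=1+2\E|Y(0)|^2_{1+\gamma}=:M^2.
\]
Here $M<\infty$ by Lemma \ref{l2}(iii) and \eqref{sigma}. It follows that $\int_H\cos(y/M)\,d\nu\ge\frac12$. Choosing $\varphi=\sin(y/M)$ in \eqref{fomin} we get
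\[
|\langle h,z\rangle|\le2M\|v_h\|_{L^1(H,\nu)}.
\]
Taking the supremum over $z$ shows that $h\in H_{1+\gamma}$ and completes \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(a)]
By Theorem \ref{t3} we may assume $\gamma\ge0$. Let $\chi=1$ on the given compact set, and let $h$ be supported in that set.

Suppose that $h\in H^{1+\gamma}(\cO)$, so that $h=\chi h\in H_{1+\gamma}$. The process $\chi\eta^h$ solves \eqref{eta} with the control $\chi g^h-[\Delta,\chi]\eta^h$, and it equals $h$ at time $1$. Step 1 applies, with \eqref{costloc} in place of \eqref{cost}.

Conversely, let $\nu$ be differentiable along $h$, and repeat Step 2 with $y(x)=\langle x-u,\chi z\rangle$. By duality $|\chi z|_{-1-\gamma}\le C$. Moreover $\chi Y\in\cL(H_{1+\gamma})$ by Lemma \ref{l2}(iv), since $1+\gamma<\kappa+2$. Hence $\int y^2d\nu\le C$, and we conclude that $h=\chi h\in H_{1+\gamma}$.
\end{proof}

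\begin{Remark}\em
For $\gamma<1$ one can take $\sigma=0$, and then the only bound on $X$ used to prove \eqref{new} is $X\in\cL(L^\infty)$.

The exponent $q=1$ is never allowed in \eqref{new}. Indeed, by \eqref{sup} and Fernique's theorem $\nu$ has Gaussian tails. After truncation we may therefore take $\varphi=e^{a\langle\cdot,h\rangle}$ in \eqref{fomin}, which gives $a|h|^2\le\|v_h\|_{L^\infty(H,\nu)}$ for every $a>0$.
\end{Remark}

\subsection{Some consequences of Theorem \ref{t3}}

In this subsection $n\le3$, $\gamma<\ell+\frac32$, and $\sigma$ satisfies \eqref{sigma}. The vectors $h_k=\alpha_k^{-(1+\gamma)/2}e_k$ form an orthonormal basis of $H_{1+\gamma}$. We first show that $v_h$ differs from its Gaussian counterpart by a vector field with values in the Cameron--Martin space.

\begin{Proposition}\label{p1}
There is $b\in\bigcap_{q<\infty}L^q(H,\nu;H_{1+\gamma})$ such that, for every finite combination $h$ of eigenfunctions,
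\begin{equation}\label{vector}
v_h(x)=\langle x-u,Q^{-1}h\rangle+\langle b(x),h\rangle_{1+\gamma}.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{g} and the definition of $Z$,
\[
J(g^h)=\langle Z(1)-e^AZ(0),Q^{-1}h\rangle+J(g_1^h)=\langle X(1)-u,Q^{-1}h\rangle+\langle B,h\rangle_{1+\gamma},
\]
where
\[
B=-2Y(1)-2e^AZ(0)+\sum_kJ(g_1^{h_k})\,h_k.
\]
For $q\ge2$, Burkholder's inequality and \eqref{cost} give
\[
\sum_k\|J(g_1^{h_k})\|^2_{L^q(\Omega)}\le C_q\sum_k\alpha_k^{\sigma-1-\gamma}.
\]
The last sum is finite by \eqref{trace}, because $\sigma<\kappa$. By Minkowski's inequality and Lemma \ref{l2}(iii), $B\in L^q(\Omega;H_{1+\gamma})$. In view of \eqref{vh} it suffices to set $b(X(1))=\E[B\,|\,X(1)]$.
\end{proof}

The next deduction is the argument of Bogachev and R\"ockner \cite{BoRo95}.

\begin{Corollary}\label{c2}
The measure $\nu$ is absolutely continuous with respect to $\mu$.
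\end{Corollary}

\begin{proof}
Under $\mu$ the coordinates $y_k=\sqrt2\,\alpha_k^{(1+\gamma)/2}\langle x-u,e_k\rangle$ are independent standard Gaussians. By \eqref{vector}, the law of $y=(y_1,\dots,y_M)$ under $\nu$ has a density $f_M\in W^{1,1}_{loc}(\R^M)$ with respect to the standard Gaussian measure, and
\[
\partial_kf_M=-2^{-1/2}f_M\,\E_\nu[\langle b,h_k\rangle_{1+\gamma}\,|\,y].
\]
The logarithmic Sobolev inequality \cite{Gr75} yields
\[
\int f_M\log f_M\,d\mu\le\frac12\int\frac{|\nabla f_M|^2}{f_M}\,d\mu\le\frac14\int_H|b|^2_{1+\gamma}\,d\nu.
\]
So the $\mu$-martingale $(f_M)$ is uniformly integrable, and its limit is a density of $\nu$.
\end{proof}

\section{Obstructions to differentiability}

Outside the range (i) of Theorem \ref{t1}, the small scales of a typical $x$ determine a nonlinear function of $x$ itself. We use this to show that $\nu$ is carried by sets of the following kind.

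\begin{Definition}
Let $h\in H\setminus\{0\}$. A Borel set $S\subset H$ is {\em thin along} $h$ if $\{r\in\R:x+rh\in S\}$ is finite for every $x\in H$.
\end{Definition}

\begin{Lemma}\label{l5}
Let $S$ be thin along $h$, and let $\nu'$ be a probability measure which is differentiable along $h$. Then $\nu'(S)=0$.
\end{Lemma}

\begin{proof}
By \eqref{fomin} for $\nu'$, the function $r\mapsto\int\varphi(x+rh)\,\nu'(dx)$ has Lipschitz constant at most $\|v_h\|_{L^1}\sup|\varphi|$. Functions in $C^1_b(H)$ determine the total variation norm, so $r\mapsto\nu'(S-rh)$ is Lipschitz. Its integral over $\R$ is zero by Fubini's theorem. Hence it vanishes at $r=0$.
\end{proof}

\subsection{The obstruction at the boundary}

\begin{Proposition}\label{p2}
Let $n\le3$ and $\gamma\ge\ell+\frac32$. Then $\nu(S)=1$ for a set $S$ which is thin along $e_1$.
\end{Proposition}

\begin{proof}
{\it Step 1}. Almost surely $A^{\ell/2+1}Y(0)\in C(\overline\cO)$ and
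\begin{equation}\label{bd}
A^{\ell/2+1}Y(0)=-\sum_{i=2}^\ell\pi_i\,(\partial_dX(0))^i\quad\mbox{on }\partial\cO.
\end{equation}

Indeed $\kappa\ge\ell+1$, so Lemma \ref{l2}(ii) applies with $s=\ell+\frac12$. By \eqref{dec} and Lemma \ref{l1}, $F(t)\in D(A^{\ell/2})$, and $G(t):=A^{\ell/2}F(t)$ is continuous on $\overline\cO$ with boundary values $\sum_i\pi_i(\partial_dX(t))^i$. By \eqref{time}, $\E|G(-\tau)-G(0)|_\infty\le C\tau^\epsilon$. Since $Y=IF$,
\[
A^{\ell/2+1}Y(0)=-G(0)+\int_0^\infty Ae^{\tau A}\big(G(-\tau)-G(0)\big)\,d\tau.
\]
By \eqref{kernel} the norm of $Ae^{\tau A}$ in $L^\infty$ is at most $C\tau^{-1}e^{-c\tau}$. So the integral converges almost surely in $C(\overline\cO)$. Its integrand vanishes on $\partial\cO$, which proves \eqref{bd}.\medskip

{\it Step 2}. Let $\theta\in C^\infty(\overline\cO)$. There are $f_M\in C_c^\infty(\cO)$ with $|f_M|_{-1/2}\to0$ and
\[
\langle y,f_M\rangle\to\int_{\partial\cO}\theta y,\qquad\forall\;y\in C(\overline\cO).
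\]

Take $\beta\in C_c^\infty(1,2)$ with $\beta\ge0$ and $\int\beta=1$. For large $M$ set
\[
f_M=\frac\theta M\sum_{i=M+1}^{2M}2^i\beta(2^id).
\]
The stated limit follows by integrating in normal coordinates. The summands have disjoint supports, so $|d^{1/2}f_M|^2\le C/M$. Hardy's inequality $|y/d|\le C|y|_1$ and interpolation give $|d^{-1/2}y|\le C|y|_{1/2}$. By duality, $|f_M|_{-1/2}\le C|d^{1/2}f_M|\to0$.\medskip

{\it Step 3}. Conclusion.

Let $i_0\ge2$ be the largest index with $\pi_{i_0}\not\equiv0$, and take $\theta=\pi_{i_0}$ on $\partial\cO$. Consider the continuous affine functionals
\[
\Lambda_M(x)=\langle x-u,A^{\ell/2+1}f_M\rangle.
\]
Since $\ell+1-\gamma\le-\frac12$,
\[
\E\langle Z(0),A^{\ell/2+1}f_M\rangle^2=\tfrac12|f_M|^2_{\ell+1-\gamma}\to0.
\]
After passing to a subsequence, Steps 1 and 2 show that the Borel set
\[
S=\Big\{x\in C^1(\overline\cO):\ \lim_M\Lambda_M(x)=-\sum_{i=2}^{i_0}\int_{\partial\cO}\theta\,\pi_i\,(\partial_dx)^i\Big\}
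\]
has full $\nu$-measure.

Suppose that $x+re_1\in S$ for infinitely many $r$. Then $\Lambda_M(x+re_1)$ converges for all $r$ to an affine function of $r$. This function agrees at infinitely many points with a polynomial whose coefficient of $r^{i_0}$ is $-\int_{\partial\cO}\pi_{i_0}^2(\partial_de_1)^{i_0}$. By Hopf's lemma $\partial_de_1>0$, so this coefficient is not zero. This contradicts $i_0\ge2$.
\end{proof}

\subsection{The obstruction in dimension $n\ge4$}

Let $n\ge4$. We shall recover $p'(x)$ from the local variance of the high frequencies of $x$. Fix $\chi\ge0$ and an integer $j>N(\gamma+2)$, and set
\[
K_t=(-tA)^je^{tA},\qquad\Phi_t(x)=t^{-1-\kappa}\int_\cO\chi\,|K_tx|^2\,d\xi.
\]
By \eqref{kernel} the kernel of $K_t$ is bounded by $Ct^{-n/2}e^{-c|\xi-\xi'|^2/t}$. We start with a local form of Bony's paralinearization \cite{Bo81}.

\begin{Lemma}\label{l6}
Let $0<s<\kappa+1$ be a non-integer and let $M=1+|x|_\infty+|\chi_1x|_{C^s}$ be finite. For $t>0$ and $\xi\in\operatorname{supp}\chi$,
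\begin{gather*}
|K_tx(\xi)|\le CMt^{s/2},\\
|K_t(p(x))(\xi)-p'(x(\xi))K_tx(\xi)|\le CM^Nt^{(s+\min(s,1))/2}.
\end{gather*}
\end{Lemma}

\begin{proof}
The operators $K_t$ are uniformly bounded in $L^\infty$, so we may assume $t\le1$. If $R$ is a polynomial on $\R^n$ of degree less than $2j$, then
\[
K_tR=(-t)^je^{tA}\Delta^j(\chi_1R)+K_t((1-\chi_1)R).
\]
Both $\Delta^j(\chi_1R)$ and $(1-\chi_1)R$ vanish near $\operatorname{supp}\chi$. Hence $|K_tR(\xi)|\le Ce^{-c/t}|R|_\infty$.

Let $P$ be the Taylor polynomial of $x$ at $\xi$ of degree $\lfloor s\rfloor$. On $\cO$ we have
\[
|x-P|\le CM|\cdot-\xi|^s,\qquad|x-x(\xi)|+|P-x(\xi)|\le CM|\cdot-\xi|^{\min(s,1)}.
\]
Set $R=p(P)-p'(x(\xi))P$, a polynomial of degree at most $Ns<2j$. By the mean value theorem,
\[
|p(x)-p'(x(\xi))x-R|\le CM^N|\cdot-\xi|^{s+\min(s,1)}.
\]
Both estimates follow by integrating these remainders against the kernel of $K_t$.
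\end{proof}

From now on a process written without a time argument is evaluated at time $0$. Let $\tilde Z=(IZ)(0)$.

\begin{Lemma}\label{l7}
There is $c_*>0$ such that, in $L^1(\Omega)$,
\[
\lim_{t\to0}\,[\Phi_t(X)-\Phi_t(Z)]=2c_*\int_\cO\chi\,p'(X)\,d\xi.
\]
\end{Lemma}

\begin{proof}
{\it Step 1}. For some $\epsilon>0$, uniformly in $\xi\in\operatorname{supp}\chi$ and $t\le1$,
\begin{equation}\label{exp}
\big\|\big(K_tX-K_tZ-p'(X)K_t\tilde Z\big)(\xi)\big\|_{L^2(\Omega)}\le Ct^{1+\kappa/2+\epsilon}.
\end{equation}

Let $U=X-Z=I(p(X))$. With $T=t+\tau$ we have $K_te^{\tau A}=(t/T)^jK_T$. So the expression in \eqref{exp} equals $\int_0^\infty(t/T)^j(D_1+D_2+D_3)\,d\tau$, where
\begin{align*}
D_1&=K_T(p(X(-\tau)))-p'(X(-\tau))K_TX(-\tau),\\
D_2&=p'(X(-\tau))K_TU(-\tau),\\
D_3&=[p'(X(-\tau))-p'(X(0))]K_TZ(-\tau).
\end{align*}
Let $0<s<\kappa$. By Lemma \ref{l2} we can apply Lemma \ref{l6} to $X$ and $Z$ with exponent $s$, and to $U=u+Y$ with exponent $s+1$. The $L^2(\Omega)$ norms of $D_1,D_2,D_3$ at $\xi$ are thus at most constant multiples of
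\[
T^{(s+\min(s,1))/2},\qquad T^{(s+1)/2},\qquad T^{s/2+\epsilon_0},
\]
where $\epsilon_0\le1$ is the exponent in \eqref{time} for the sup norm. For $s$ close to $\kappa$ all three exponents lie in $(\kappa/2,j-1)$. Since $\int_0^\infty(t/T)^jT^a\,d\tau=Ct^{1+a}$ for $a<j-1$, we obtain \eqref{exp}.\medskip

{\it Step 2}. Set $\Gamma_t=t^{-1-\kappa}K_tZ\,K_t\tilde Z$. There is $c_*>0$ such that
\begin{equation}\label{lln}
\int_\cO\theta\,\Gamma_t\,d\xi\to c_*\int_\cO\theta\,d\xi\quad\mbox{in }L^1(\Omega),\qquad\forall\;\theta\in L^2(\Omega;C(\overline\cO)).
\end{equation}

The covariance of $Z(\tau)$ and $Z(\tau')$ is $e^{|\tau-\tau'|A}Q$. Let $\mathcal C_i=K_t^2(-A)^{-1-\gamma-i}$. The pairs $(K_tZ,K_tZ)$, $(K_tZ,K_t\tilde Z)$ and $(K_t\tilde Z,K_t\tilde Z)$ then have covariances $\frac12\mathcal C_0$, $\frac14\mathcal C_1$ and $\frac14\mathcal C_2$. The $k$-th eigenvalue of $\mathcal C_i$ is at most $Ct^{1+\gamma+i}e^{-t\alpha_k}$. By \eqref{kernel}, its kernel and its Hilbert--Schmidt norm satisfy
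\begin{equation}\label{cov}
\mathcal C_i(\xi,\xi)\le Ct^{\kappa+i},\qquad\|\mathcal C_i\|_{HS}\le Ct^{\kappa+i+n/4},\qquad i=0,1,2.
\end{equation}
In particular $\|\Gamma_t(\xi)\|_{L^2(\Omega)}\le C$. By density of simple functions, it therefore suffices to prove \eqref{lln} for deterministic $\theta$.

For such $\theta$, Wick's formula gives
\[
\operatorname{Var}\int_\cO\theta\,\Gamma_t\,d\xi\le Ct^{-2-2\kappa}\big(\|\mathcal C_0\|_{HS}\|\mathcal C_2\|_{HS}+\|\mathcal C_1\|_{HS}^2\big)\le Ct^{n/2}.
\]
Moreover, with $\omega(r)=r^{2j-2-\gamma}e^{-2r}$,
\[
4\,\E\Gamma_t(\xi)=t^{n/2}\sum_k\omega(t\alpha_k)e_k(\xi)^2\to(2\pi)^{-n}\int_{\R^n}\omega(|z|^2)\,dz=:4c_*.
\]
Indeed, by \eqref{kac} this limit holds when $\omega(r)$ is replaced by $e^{-ar}$, $a>0$. It extends to $\omega$ because $e^r\omega(r)$ is a uniform limit of polynomials in $e^{-r}$ on $[0,\infty)$ (Karamata's argument). Dominated convergence in $\xi$ now gives \eqref{lln}.\medskip

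{\it Step 3}. Conclusion.

By \eqref{cov}, $K_tZ(\xi)$ and $K_t\tilde Z(\xi)$ are $O(t^{\kappa/2})$ and $O(t^{1+\kappa/2})$ in every $L^q(\Omega)$. Expanding the square and using \eqref{exp}, we get
\[
\E\Big|\Phi_t(X)-\Phi_t(Z)-2\int_\cO\chi\,p'(X)\,\Gamma_t\,d\xi\Big|\le C(t^\epsilon+t).
\]
It remains to apply \eqref{lln} with $\theta=\chi p'(X)$.
\end{proof}

\begin{Proposition}\label{p3}
Let $n\ge4$ and $h\in H\setminus\{0\}$. Then $\nu(S)=1$ for a set $S$ which is thin along $h$.
\end{Proposition}

\begin{proof}
Choose $\chi\ge0$ with $\chi h\ne0$. For $0<t'\le t\le1$, the $k$-th eigenvalue of $K_tK_{t'}Q$ is at most $C(t'/t)^jt^{1+\gamma}e^{-t\alpha_k/2}$. By Wick's formula and \eqref{kernel},
\begin{align*}
0\le\operatorname{Cov}(\Phi_t(Z),\Phi_{t'}(Z))&\le C(tt')^{-1-\kappa}\|K_tK_{t'}Q\|_{HS}^2\\
&\le C(t'/t)^{2j-1-\kappa}\,t^{n/2-2}\le C\,t'/t.
\end{align*}
The last inequality is where $n\ge4$ is used. Define
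\[
\Lambda_M(x)=\frac1M\sum_{i=1}^M\big(\Phi_{2^{-i}}(x)-\E\Phi_{2^{-i}}(Z)\big).
\]
Then $\E\Lambda_M(Z)^2\le C/M$. By Lemma \ref{l7}, after passing to a subsequence, the Borel set
\[
S=\Big\{x\in L^\infty(\cO):\ \lim_M\Lambda_M(x)=2c_*\int_\cO\chi\,p'(x)\,d\xi\Big\}
\]
has full $\nu$-measure.

Suppose that $x+rh\in S$ for infinitely many $r$. Then $x,h\in L^\infty(\cO)$. The functions $r\mapsto\Lambda_M(x+rh)$ are convex polynomials of degree at most $2$. They converge at three points, hence everywhere, to a convex polynomial. The limit must be
\[
r\mapsto2c_*\int_\cO\chi\,p'(x+rh)\,d\xi,
\]
since the two polynomials agree at infinitely many points. But the latter has degree $N-1\ge2$ and leading coefficient $2c_*Nc_N\int\chi h^{N-1}d\xi<0$. So it is not convex, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}(b)]
Theorem \ref{t2}(b) follows from Proposition \ref{p3} and Lemma \ref{l5}.

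Assume (i) of Theorem \ref{t1}. Theorem \ref{t3} gives (ii), the description of the directions of differentiability and the equivalence of norms. Corollary \ref{c2} gives (iv). By duality, (ii) implies (iii).

If (i) fails, Proposition \ref{p2} or \ref{p3} provides a set $S$, thin along $e_1$, with $\nu(S)=1$. By Lemma \ref{l5}, (iii) fails, and so does (ii). The Gaussian measure $\mu$ is differentiable along $e_1$, so $\mu(S)=0$ by the same lemma. Thus $\nu$ and $\mu$ are mutually singular, and (iv) fails.
\end{proof}

\begin{thebibliography}{HaKuNa24}

\bibitem[Ab26]{Ab26} M. Abouzaid, A. J. Blumberg, M. Hairer et al., {\it First Proof}, arXiv:2602.05192, 2026.

\bibitem[Bi81]{Bi81} J.-M. Bismut, {\it Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions}, Z. Wahrsch. Verw. Gebiete {\bf 56}, 469--505, 1981.

\bibitem[BoDaRo96]{BoDaRo96} V. I. Bogachev, G. Da Prato and M. R\"ockner, {\it Regularity of invariant measures for a class of perturbed Ornstein--Uhlenbeck operators}, NoDEA {\bf 3}, 261--268, 1996.

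\bibitem[BoRo95]{BoRo95} V. I. Bogachev and M. R\"ockner, {\it Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. {\bf 133}, 168--223, 1995.

\bibitem[Bo81]{Bo81} J.-M. Bony, {\it Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14}, 209--246, 1981.

\bibitem[Ce01]{Ce01} S. Cerrai, {\it Second order PDE's in finite and infinite dimension}, Lecture Notes in Mathematics {\bf 1762}, Springer, 2001.

\bibitem[CoHaTo25]{CoHaTo25} J. Coe, M. Hairer and L. Tolomeo, {\it Quasi-Gaussianity of the 2D stochastic Navier--Stokes equations}, arXiv:2510.13460, 2025.

\bibitem[Da04]{Da04} G. Da Prato, {\it Kolmogorov equations for stochastic PDEs}, Birkh\"auser, 2004.

\bibitem[DaDe14]{DaDe14} G. Da Prato and A. Debussche, {\it Estimate for $P_tD$ for the stochastic Burgers equation}, arXiv:1412.7426, 2014.

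\bibitem[DaDe15a]{DaDe15} G. Da Prato and A. Debussche, {\it Existence of the Fomin derivative of the invariant measure of a stochastic reaction--diffusion equation}, arXiv:1502.07490, 2015.

\bibitem[DaDe15b]{DaDe17} G. Da Prato and A. Debussche, {\it An integral inequality for the invariant measure of a stochastic reaction--diffusion equation}, arXiv:1511.07133, 2015.

\bibitem[DaLuTu16]{DaLuTu18} G. Da Prato, A. Lunardi and L. Tubaro, {\it Malliavin calculus for non Gaussian differentiable measures and surface measures in Hilbert spaces}, arXiv:1608.05964, 2016.

\bibitem[Gr75]{Gr75} L. Gross, {\it Logarithmic Sobolev inequalities}, Amer. J. Math. {\bf 97}, 1061--1083, 1975.

\bibitem[HaKuNa24]{HaKuNa24} M. Hairer, S. Kusuoka and H. Nagoji, {\it Singularity of solutions to singular SPDEs}, arXiv:2409.10037, 2024.

\bibitem[Ka66]{Ka66} M. Kac, {\it Can one hear the shape of a drum?}, Amer. Math. Monthly {\bf 73}, no. 4, part II, 1--23, 1966.

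\bibitem[MaRoSu22]{MaRoSu22} J. C. Mattingly, M. Romito and L. Su, {\it The Gaussian structure of the singular stochastic Burgers equation}, Forum Math. Sigma {\bf 10}, e75, 2022.

\bibitem[MaSu05]{MaSu05} J. C. Mattingly and T. M. Suidan, {\it The small scales of the stochastic Navier--Stokes equations under rough forcing}, J. Stat. Phys. {\bf 118}, 343--364, 2005.

\bibitem[Ou05]{Ou05} E. M. Ouhabaz, {\it Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem[Se71]{Se71} R. Seeley, {\it Norms and domains of the complex powers $A_B^z$}, Amer. J. Math. {\bf 93}, 299--309, 1971.

\bibitem[Se72]{Se72} R. Seeley, {\it Interpolation in $L^p$ with boundary conditions}, Studia Math. {\bf 44}, 47--60, 1972.

\bibitem[Wa11]{Wa11} F.-Y. Wang, {\it Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. {\bf 39}, 1449--1467, 2011.

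\bibitem[Wa14]{Wa14} F.-Y. Wang, {\it Integration by parts formula and shift Harnack inequality for stochastic equations}, Ann. Probab. {\bf 42}, 994--1019, 2014.

\end{thebibliography}
\end{document}
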